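\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bT}{\beta_{\mathrm T}}
\newcommand{\bA}{\beta_{\triangle}}

\begin{document}

\title{A twist orders three-dimensional patterns into equidistant layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear state of a spatially periodic pattern in a medium with a weakly
twisted anisotropy axis is determined. Linear theory [Rossberg, Phys.\ Rev.\ E
\textbf{62}, 4682 (2000)] yields a continuum of critical modes, each confined
to a layer of width $w$. For the rotation-invariant Ginzburg-Landau model of a
thick cell it is proved, without any ansatz for the pattern, that the states of
lowest potential just above threshold fill the cell with layers of equal
amplitude, $2.447\,w$ apart. The sharp Abrikosov ratio is $1.1718$, which
exceeds the value $1.1596$ of the triangular vortex lattice. The triangular
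value takes over when the distance from threshold exceeds the square of the
product of twist and coherence length.
\end{abstract}
\maketitle

\section{Introduction}

At the onset of pattern formation, linear theory often leaves a continuum of
critical modes, and the nonlinearity has to choose among them \cite{ch}. The
outcome is usually estimated by comparing a few regular superpositions, which
does not exclude irregular competitors. In three-dimensional media with a
twisted anisotropy axis there are particularly many competitors, because the
critical modes differ in position as well as in orientation.

An example is high-frequency electroconvection in twisted nematic cells, as
investigated by Bohatsch and Stannarius \cite{bs}. Rossberg \cite{ros} showed
that a twist confines each critical mode to a Gaussian layer. Its width $w$ is
of order $(\lambda d)^{1/2}$, where $\lambda$ is the wavelength and $d$ the
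cell thickness. The layer may sit at any height, with its wave vector parallel
to the director there, so that the critical wave vectors fill a circular arc.
For the nonlinear state he gave a qualitative argument: coexisting modes should
enclose some minimum angle, with no general preference for large obliqueness.
The angle, the amplitudes, and the regularity of the arrangement were left open.

Two bodies of work suggest answers, and they disagree. With a cubic term added,
the small-angle equation of Ref.~\cite{ros} is the Ginzburg-Landau equation of
a superconductor in a uniform field. There the ground state minimizes
Abrikosov's ratio $\beta=\langle|\psi|^4\rangle/\langle|\psi|^2\rangle^2$ over
the critical modes \cite{abr,as,fk}, and the triangular lattice gives
$\bA=1.1596$ \cite{kra}. Di Fratta and Slastikov \cite{dfs} and, independently,
Cheng \cite{cheng} have recently shown that no other state does better. Both
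rely on a Fourier certificate due to OpenAI \cite{oai}.

On the other hand, the rotation-invariant form of the model is de Gennes'
description of smectic order in a cholesteric \cite{dg}. For this system Renn
and Lubensky \cite{rl} constructed the twist-grain-boundary phase. They
\emph{assumed} equidistant layers of equal amplitude and optimized the spacing,
obtaining a geometry different from the triangular one (see also
Ref.~\cite{bkl}). Rigorous work with a helical director has concentrated on
thresholds and surface states \cite{hp,fkp}. I know of no proof that the
Renn-Lubensky state is optimal in any regime.

Such a proof is given here. It admits arbitrary numbers, positions, and
amplitudes of layers, as well as arbitrary horizontal modulations. It also
shows that the optimal state is locally unique up to offset and phases, and
locates the crossover to the triangular value. Section~\ref{sec:linear} extends
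the linear theory to finite angles, Section~\ref{sec:result} states the result,
and Section~\ref{sec:trial} gives upper bounds on the potential. The matching
lower bounds are derived in Sections~\ref{sec:layers}--\ref{sec:selection}, and
Section~\ref{sec:conclusion} discusses consequences and limitations.

\section{Localized modes at finite twist angles}
\label{sec:linear}

Let the cell occupy $0<z<d$, with a prescribed director
$\hat n=(\cos\kappa z,\sin\kappa z,0)$ and $\hat n_\perp=\hat z\times\hat n$.
The total twist $\Phi=\kappa d$ is fixed in $(0,2\pi)$; in Refs.~\cite{bs,ros}
it is $\pi/2$. The pattern is described by a complex field $\psi$, which
vanishes at $z=0,d$ and relaxes in the potential
\begin{equation}\label{model}
\Big\langle \xi_x^2|(\hat n\cdot\nabla-iq_c)\psi|^2
+\xi_y^2|\hat n_\perp\cdot\nabla\psi|^2+\xi_z^2|\partial_z\psi|^2
-\varepsilon|\psi|^2+\tfrac g2|\psi|^4\Big\rangle .
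\end{equation}
Here $g>0$, and the brackets denote the mean over the horizontally infinite
cell. For $\psi=Ae^{iq_cx}$ and small $\kappa z$, the linear dynamics reduces
to Eq.~(1) of Ref.~\cite{ros}.

All finite sums $\psi=\sum_{\vec k}\psi_{\vec k}(z)e^{i\vec k\cdot\vec r}$ are
admitted, with arbitrary horizontal wave vectors $\vec k$ and profiles in
$H^1_0(0,d)$. By density, the results then cover every horizontally periodic
field of finite potential, whatever its period. The natural scales are
\begin{equation}\label{scales}
w=\Big(\frac{\xi_z}{\kappa q_c\xi_y}\Big)^{1/2},\qquad
\varepsilon_c=\kappa q_c\xi_y\xi_z,\qquad \gamma=\kappa w .
\end{equation}
The first two are the width and threshold found in Ref.~\cite{ros}. The angle
$\gamma$ through which the director turns across one layer is the small
parameter. The ratio $\eta=\xi_x/\xi_y$ is kept fixed, and $c,C$ denote positive
constants independent of $\gamma$. Heights are measured by $Z=z/w$, so that the
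cell has thickness $D=\Phi/\gamma$.

For $\vec k=pq_c(\cos\theta,\sin\theta)$ and $s=Z-\theta/\gamma$, the gradient
terms in (\ref{model}) give $\varepsilon_c$ times the operator
\begin{equation}\label{H}
H_p=-\partial_s^2+U,\qquad
U=\gamma^{-2}\big[\eta^2(p\cos\gamma s-1)^2+p^2\sin^2\gamma s\big].
\end{equation}
Extend the profiles by zero to one full pitch, i.e., to the circle
$|s|\le\pi/\gamma$. Denote the lowest eigenvalue of $H_p$ on this circle by
$\Lambda(p)$ and its positive eigenfunction by $\chi_p$, with
$\int\chi_p^2=\sqrt\pi$. Neither depends on $\theta$.

Put $p=1+\gamma t$ and $c_0=\min(1,\eta^2)$. Then
\[
U\ge c_0\big[t^2+2p\gamma^{-2}(1-\cos\gamma s)\big].
\]
Hence $\Lambda\ge2$ for $|t|\ge T:=(2/c_0)^{1/2}$. For $|t|\le T$ one has
$U\ge cs^2$, and $U\to\eta^2t^2+s^2$ locally uniformly as $\gamma\to0$. By the
min-max principle the two lowest eigenvalues tend to $\eta^2t^2+1$ and
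$\eta^2t^2+3$, uniformly in $t$. Multiplying the eigenvalue equation by
$e^{2c's^2}\chi_p$ with small $c'>0$ and integrating bounds
$e^{c's^2}\chi_p$ in $H^1$. Thus
\begin{equation}\label{gauss}
\chi_p\le Ce^{-cs^2},\qquad
\chi_p\to G(s):=e^{-s^2/2}\quad\text{uniformly and in }L^2 .
\end{equation}

In the same range $\partial_tU=2\eta^2t+O(\gamma s^2)$ and
$2c_0\le\partial_t^2U\le C$. In second-order perturbation theory the constant
$2\eta^2t$ does not couple to excited states. Therefore $\partial_t^2\Lambda$
equals the expectation of $\partial_t^2U$ up to $O(\gamma^2)$, and
$c_0\le\partial_t^2\Lambda\le C$. It follows that $\Lambda$ has a unique minimum
$\Lambda_c=1+o(1)$, at $p_c=1+o(\gamma)$, and that
\begin{equation}\label{band}
\begin{aligned}
\Lambda(p)-\Lambda_c&\ge c\min\{1,(p-p_c)^2/\gamma^2\}&&\text{for all }p\ge0,\\
\Lambda(p)-\Lambda_c&\le C(p-p_c)^2/\gamma^2&&\text{for }|t|\le T .
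\end{aligned}
\end{equation}

To satisfy the boundary conditions, fix a small angle $\sigma>0$. Let $\Theta$
be a smooth function of $\gamma s$ that equals $1$ for $|\gamma s|\le\sigma/2$
and vanishes for $|\gamma s|\ge\sigma$. The truncated mode
$\tilde\chi_p=\Theta\chi_p$ obeys
\begin{equation}\label{cut}
\big(\tilde\chi_p,[H_p-\Lambda(p)]\tilde\chi_p\big)
=\int(\partial_s\Theta)^2\chi_p^2=O(e^{-c/\gamma^2}),
\end{equation}
with $c$ depending on $\sigma$. Thus the threshold of the cell is
$\varepsilon_c\Lambda_c$, and it is degenerate along an arc of radius $p_cq_c$,
both up to exponentially small terms.

\section{Two nonlinear regimes}
\label{sec:result}

Write $\varepsilon=\varepsilon_c(\Lambda_c+\Delta)$ with $\Delta>0$, and
$\psi=(\varepsilon_c\Delta/g)^{1/2}u$. The potential (\ref{model}) is then
$(\varepsilon_c\Delta)^2/g$ times
\begin{equation}\label{F}
F[u]=\frac K\Delta-\rho+\frac B2,\qquad
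K=\frac1D\sum_{\vec k}\big(u_{\vec k},[H_p-\Lambda_c]u_{\vec k}\big)\ge0,
\end{equation}
where $\rho=\langle|u|^2\rangle$ and $B=\langle|u|^4\rangle$. Let $e=\inf F$.
The limit considered is
\begin{equation}\label{limit}
\gamma\to0,\qquad\Delta\to0,\qquad\gamma^2\ln\Delta\to0 .
\end{equation}
The last condition only makes $\Delta$ large compared with the exponentially
small terms in Eq.~(\ref{cut}).

Define $a$, with $a^2>3$, and $\bT$ by
\begin{equation}\label{a}
4\sum_{j\ge1}(j^2a^2-1)G(ja)=1,\qquad
\bT=\frac a{\sqrt{2\pi}}\Big[1+4\sum_{j\ge1}G(ja)\Big].
\end{equation}
The first sum decreases for $a^2>3$, and the equation has its root between
$a^2=5.98$ and $a^2=6$. Two terms of each series give $a=2.447$ and
$\bT=1.1718$. This is larger than
$\bA=\sum_{j,l\in\mathbb Z}\exp[-2\pi(j^2+jl+l^2)/\sqrt3]=1.1596$.

To describe the structure of a pattern, view it from a random point. Choose
independently a height $Z_0$ uniformly in $(0,D)$, a uniform phase $\vartheta$,
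and a horizontal position $\vec r_0$ distributed according to the horizontal
mean (Haar measure on the torus of the phases $e^{i\vec k\cdot\vec r_0}$). With
$\hat n,\hat n_\perp$ taken at $Z_0$, put
\begin{equation}\label{view}
u^\circ(X,Y,Z)=e^{i\vartheta-iX/\gamma^2}\,
u\Big(\vec r_0+\frac{X\hat n+\gamma Y\hat n_\perp}{\gamma^2p_cq_c},\,Z_0+Z\Big).
\end{equation}
The following statements will be proved in the limit (\ref{limit}).

\medskip
\noindent(A) \emph{If $\Delta/\gamma^2\to0$, then $e\to-1/(2\bT)$. For any
patterns with $F[u]-e\to0$, the random fields $u^\circ$ have subsequential
limits in law in $L^2_{\rm loc}$. Every such limit is almost surely a perfect
stack,}
\begin{equation}\label{stack}
V=\Big(\frac a{\sqrt\pi\,\bT}\Big)^{1/2}\sum_{j\in\mathbb Z}
e^{i\vartheta_j+iP_jY-iP_j^2X/2}\,G(Z-P_j),\qquad P_j=P_0+ja,
\end{equation}
\emph{in which only the offset $P_0$ and the phases $\vartheta_j$ are random.}

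\medskip
\noindent(B) \emph{If $\Delta/\gamma^2\to\infty$, then $e\to-1/(2\bA)$.}
\medskip

For intermediate $\Delta/\gamma^2$, the proofs show that all limit points of $e$
lie between these two values. The recent preprints \cite{dfs,oai} enter only
through the lower bound $-1/(2\bA)$. Statement (A), and the fact that the stack
(\ref{stack}) is beaten in regime (B), are independent of them.

\section{Trial patterns}
\label{sec:trial}

First take the Renn-Lubensky superposition
$u=C_0\sum_je^{i\vec k_j\cdot\vec r}\tilde\chi_{p_c}(Z-ja)$. Here
$|\vec k_j|=p_cq_c$, $\theta_j=\gamma ja$, and the sum runs over
$\sigma\le\theta_j\le\Phi-\sigma$. By Eqs.~(\ref{cut},\ref{limit}),
$K/\Delta\to0$.

At any given height the contributing wave vectors lie on an arc shorter than a
semicircle. Hence $\vec k_i+\vec k_j=\vec k_l+\vec k_m$ only if
$\{i,j\}=\{l,m\}$. The horizontal mean of $|u|^4$ is therefore
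$C_0^4[2(\sum_j\tilde\chi^2)^2-\sum_j\tilde\chi^4]$. Using Eq.~(\ref{gauss}) and
\begin{equation}\label{overlap}
\int G(Z)^2G(Z+s)^2\,dZ=\sqrt{\pi/2}\;G(s),
\end{equation}
one finds $F\to(1-2\sigma/\Phi)(-\rho_0+\bT\rho_0^2/2)$ with
$\rho_0=\sqrt\pi C_0^2/a$. Choosing $\rho_0=1/\bT$ and letting $\sigma\to0$ gives
$\limsup e\le-1/(2\bT)$.

In regime (B) it pays to move the wave vectors off the arc. Put
$b=(\sqrt3\pi)^{1/2}$, fix an integer $M$, and fill the region
$\sigma\le\gamma Z\le\Phi-\sigma$ with consecutive blocks of height $Mb$. In the
block starting at $Z_1$ use the wave vectors
\[
\vec k_l=p_cq_c(\hat n+\gamma lb\,\hat n_\perp),\qquad l=0,\dots,M-1,
\]
with $\hat n,\hat n_\perp$ taken at $Z_1$. Give them the amplitudes
$C_0\,i^{l^2}$ and their own profiles $\tilde\chi_p$, which are centered at
$Z_1+lb+O(\gamma^2M^3)$. Since $p-p_c=O(\gamma^2M^2)$, Eqs.~(\ref{band},\ref{cut})
give $K/\Delta=O(\gamma^2M^4/\Delta)+o(1)\to0$.

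Apart from a common phase factor, each block approaches $M$ consecutive terms of
\[
C_0\sum_li^{l^2}e^{ilbY}G(Z-Z_1-lb),\qquad Y=\gamma p_cq_c\,\hat n_\perp\cdot\vec r .
\]
The full series is the triangular lattice, with ratio $\bA$ \cite{kra}. Choose
$C_0$ so that its mean intensity is $1/\bA$. By Eq.~(\ref{gauss}) the total
field is uniformly bounded. At heights more than $\sqrt M$ from the block
edges, it differs from the full series by an amount that vanishes as
$\gamma\to0$ and then $M\to\infty$. The remaining heights make up a fraction
$O(M^{-1/2})$ of the blocks. Letting finally $\sigma\to0$ gives
$\limsup e\le-1/(2\bA)$.

\section{Optimal arrangement of layers}
\label{sec:layers}

The lower bound in (A) will be reduced to a one-dimensional problem, which is
solved first. An arrangement of layers is described by a positive measure $m$ on
the line, giving the intensity at each height. It may be continuous or
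discrete, with any weights. Let $m$ be random and stationary, with mean density
$\bar m>0$ and locally finite second moments. Its pair measure $\alpha$ is
defined by
\[
\E\iint\phi(P,P')\,dm\,dm'=\int d\alpha(s)\int dP\,\phi(P,P+s).
\]
The measure $\alpha$ is positive and translation bounded. Its Fourier transform
$\hat\alpha$ is positive and has mass at least $\bar m^2$ at the origin
\cite{dvj}. The claim is
\begin{equation}\label{oned}
2\int G\,d\alpha-\alpha(\{0\})\ \ge\ \sqrt{2\pi}\,\bT\,\bar m^2 ,
\end{equation}
\emph{with equality only if $m$ almost surely consists of equal atoms $a\bar m$
on a lattice $P_0+a\mathbb Z$.} The subtracted term expresses that a layer
suppresses itself half as strongly as it suppresses another layer at nearly the
same height.

The proof uses the auxiliary function of Cohn and Kumar \cite{ck} for the
integers, written as an interpolation series of the type studied by Vaaler
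\cite{vaaler}. Their theorem concerns equal particles at a given density. The
additional observation is that, precisely at the spacing (\ref{a}), the value of
this function at the origin equals the self-interaction. This is what allows
free weights. With $\Gamma(x)=2G(ax)$ and $\omega(x)=\sin(\pi x)/(\pi x)$, define
\begin{equation}\label{f}
f(ax)=\omega(x)^2\Big\{1+x^2\sum_{j\ne0}
\Big[\frac{\Gamma(j)}{(x-j)^2}+\frac{\Gamma'(j)}{x-j}\Big]\Big\}.
\end{equation}
This function is even and $O(x^{-2})$ at infinity, and $f(0)=1$.

Consider first $\hat f(t)=\int f(s)e^{-2\pi its}ds$. The transforms of
$\omega^2$ and $x\omega^2$ are $1-|t|$ and $\operatorname{sgn}(t)/(2\pi i)$ on
$|t|<1$, and zero outside. Hence $\hat f(t)=0$ for $|t|\ge1/a$, and for
$0\le t<1$
\begin{align*}
a^{-1}\hat f(t/a)&=(1-t)\Big[1+4\sum_{j\ge1}G(ja)\cos2\pi jt\Big]
+\frac{2a^2}\pi\sum_{j\ge1}jG(ja)\sin2\pi jt\\
&=4(1-t)\sum_{j\ge1}G(ja)
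\Big[j^2a^2\Big(1-\frac{\sin y_j}{y_j}\Big)-(1-\cos y_j)\Big].
\end{align*}
Here $y_j=2\pi j(1-t)$, and the second line uses Eq.~(\ref{a}). Now
$3(1-\sin y/y)\ge1-\cos y$ for $y>0$, because $y-3\sin y/(2+\cos y)$ vanishes at
$0$ and has derivative $(1-\cos y)^2/(2+\cos y)^2$. As $a^2>3$, every term of the
last sum is positive. Thus
\begin{equation}\label{fhat}
\hat f(t)>0\quad\text{for }|t|<1/a,\qquad \hat f(0)=\sqrt{2\pi}\,\bT .
\end{equation}

Next, $f$ is compared with $2G$. The principal part of $\Gamma/\omega^2$ at
$x=j$ is
\[
S_j(x)=\frac{j^2\Gamma(j)}{(x-j)^2}+\frac{2j\Gamma(j)+j^2\Gamma'(j)}{x-j}.
\]
Expanding $x^2$ about $j$ in each term of Eq.~(\ref{f}) gives
\[
\frac{f(ax)}{\omega(x)^2}=\sum_{j\ne0}S_j(x)
+\Big\{1+\sum_{j\ne0}[\Gamma(j)+j\Gamma'(j)]\Big\}+x\sum_{j\ne0}\Gamma'(j).
\]
The braces vanish by Eq.~(\ref{a}), and the last sum vanishes by symmetry.

Let $f_N$ be the polynomial of degree less than $2N$ in $y=x^2$ that matches the
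value and slope of $\Gamma=2e^{-a^2y/2}$ at $y=1,4,\dots,N^2$. Let
$\omega_N=\prod_{j=1}^N(1-y/j^2)$. Then $f_N/\omega_N^2$ is the sum of the
principal parts of $\Gamma/\omega_N^2=(\Gamma/\omega^2)T_N^2$, where
$T_N=\prod_{l>N}(1-x^2/l^2)$. At integers $|j|\le N$ one has $0<T_N\le1$ and
$|T_N'|\le4|j|$, while $T_N\to1$ and $T_N'\to0$ for fixed $j$. By dominated
convergence, $f_N\to f(ax)$ at $x=0$ and at all noninteger $x$.

The remainder $(\Gamma-f_N)/\omega_N^2$ is $(N!)^4$ times the divided difference
of $\Gamma$, as a function of $y$, at the $2N$ nodes and $y$. By the
Hermite-Genocchi formula this is a positively weighted integral of
$\partial_y^{2N}\Gamma=(a^2/2)^{2N}\Gamma$ over convex combinations of these
points. It therefore has the form $\int_0^1e^{-a^2y\tau/2}d\nu_N(\tau)$ with
$\nu_N\ge0$. So it is at least $e^{-a^2y/2}$ times its value at $y=0$, and that
value tends to $2-f(0)=1$. Consequently
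\begin{equation}\label{minor}
2G(s)-f(s)\ge G(s)\,\omega(s/a)^2\qquad\text{for all }s .
\end{equation}

Since $f(0)=1$, Parseval's identity gives
\[
2\int G\,d\alpha-\alpha(\{0\})
=\int_{s\ne0}(2G-f)\,d\alpha+\int\hat f\,d\hat\alpha .
\]
(The identity holds for $f$ times a Gaussian. The Gaussian can be removed
because $f=O(s^{-2})$ and $\hat f$ is continuous with compact support.)
Together with Eqs.~(\ref{fhat},\ref{minor}) this proves (\ref{oned}).

If equality holds, Eq.~(\ref{minor}) forces $\alpha$ to be carried by
$a\mathbb Z$. Then $m$ is almost surely carried by a translate of $a\mathbb Z$,
and $\hat\alpha$ has period $1/a$. By Eq.~(\ref{fhat}), $\hat\alpha$ consists on
$|t|<1/a$ of the atom $\bar m^2$ at the origin alone. These two facts determine
$\hat\alpha$ and give $\alpha(\{0\})=a\bar m^2$. The mass $m([0,a))$ thus has
mean $a\bar m$ and mean square $a\,\alpha(\{0\})=(a\bar m)^2$. It does not
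fluctuate, and by stationarity all atoms equal $a\bar m$.

\section{Local form of low-lying patterns}
\label{sec:local}

Now let $u$ be any sequence of patterns with $F[u]\le0$. Since $B\ge\rho^2$,
Eq.~(\ref{F}) gives $\rho\le2$, $B\le4$, and $K\le2\Delta$. Pass to a subsequence
along which $\rho$ and $B$ converge, and keep these names for the limits. Then
$\liminf F\ge-\rho+B/2$, and it remains to bound $B/\rho^2$ from below. This is
done by passing to a stationary random limit, a device used for vortex lattices
by Sandier and Serfaty \cite{ss}.

Choose $h$ with $\gamma\sqrt\Delta\ll h\ll\gamma$. In regime (A) it is possible
to require also $h\ll\gamma^2$. Let $G_\gamma$ be the periodization of $G$ over
the pitch. Define
\[
v=\sum_{|p-p_c|\le h}b_{\vec k}\,e^{i\vec k\cdot\vec r}\,G_\gamma(Z-\theta/\gamma),
\]
where each term is the orthogonal projection of the profile $u_{\vec k}$ onto the
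Gaussian. By Eq.~(\ref{band}), the discarded wave vectors carry an intensity of
at most $C\gamma^2K/h^2\to0$. For the retained ones, the spectral gap bounds the
intensity orthogonal to $\chi_p$ by $K$, and $\chi_p-G_\gamma\to0$ in $L^2$.
Hence, with $v^\circ$ defined as in Eq.~(\ref{view}),
\begin{equation}\label{close}
\E|u^\circ-v^\circ|^2\to0\quad\text{uniformly in }(X,Y,Z),
\qquad D^{-1}\sum|b_{\vec k}|^2\le C .
\end{equation}

Write the direction of a mode as $\theta=\gamma(Z_0+P)$ modulo $2\pi$, with
$|P|\le\pi/\gamma$. Up to a constant phase, its contribution to $v^\circ$ is
$b_{\vec k}e^{i\tilde QX+i\tilde PY}G_\gamma(Z-P)$, where
\[
\tilde P=\frac p{p_c}\frac{\sin\gamma P}\gamma,\qquad
\tilde Q=\frac{(p/p_c)\cos\gamma P-1}{\gamma^2}.
\]
One has $|\tilde P|\le2|P|$ and $\tilde P\to P$. In regime (A) also
$|\tilde Q|\le1+P^2$ and $\tilde Q\to-P^2/2$. Outside regime (A) the fields are
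from now on restricted to the plane $X=0$.

Distinct modes are orthogonal under the average over $\vec r_0$. The average of
a nonnegative function of $P$ over $Z_0$ is at most $D^{-1}\int dP$. With
Eq.~(\ref{close}) and the Gaussian decay, all derivatives of $v^\circ$ are
therefore bounded in mean square, locally uniformly. By Sobolev embedding, a
subsequence of $v^\circ$ converges in law in $C^\infty$ to a random field $V$,
and $u^\circ$ converges to $V$ in $L^2_{\rm loc}$. The limit has three properties.

First, at every point $\E|u^\circ|^4\le\langle|u|^4\rangle$. By the
Cauchy-Schwarz inequality $\E|u^\circ|^2=\langle|u|^2\rangle+O(|Z/D|^{1/2})$.
Fatou's lemma and uniform integrability of $|u^\circ|^2$ give
\begin{equation}\label{moments}
\E|V|^2=\rho,\qquad\E|V|^4\le B\qquad\text{at every point.}
\end{equation}

Second, $V$ satisfies
\begin{align}
(\partial_Z+Z+i\partial_Y)V&=0,\label{lll}\\
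(i\partial_X+\tfrac12\partial_Y^2)V&=0\qquad\text{in regime (A).}\label{schr}
\end{align}
Indeed, both operators annihilate $e^{iPY-iP^2X/2}G(Z-P)$. Applied to $v^\circ$
they therefore give fields that tend to zero in mean square, by dominated
convergence in $P$. Equation~(\ref{schr}) expresses the curvature of the critical
arc. It has no counterpart for a superconductor in a uniform field.

Third, $V$ is stationary under horizontal translations. In regime (A) its law is
also invariant under
\begin{equation}\label{screw}
V(X,Y,Z)\mapsto e^{-isY-is^2X/2}\,V(X,Y+sX,Z+s).
\end{equation}
To see this, replace $Z_0$ by $Z_0+s$, which changes its distribution by
$O(|s|/D)$ in total variation. The field $v^\circ$ becomes
$e^{i(X'-X)/\gamma^2}v^\circ(X',Y',Z+s)$ with
$X'=X\cos\gamma s-\gamma Y\sin\gamma s$ and
$Y'=Y\cos\gamma s+\gamma^{-1}X\sin\gamma s$. This map tends to (\ref{screw}).

\section{Nonlinear selection}
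\label{sec:selection}

Consider regime (A), and assume $\rho>0$, since otherwise there is nothing to
prove. Decompose the law of $V$ into components that are ergodic under
horizontal translations, and denote expectation in one component by $\E'$. By
Eq.~(\ref{schr}), the spectral measure of $V$ at height $Z$ lies on the parabola
$(-P^2/2,P)$. By Eq.~(\ref{lll}), the spectral amplitudes depend on $Z$ through
the factor $G(Z-P)$. The spectral measure is thus $G(Z-P)^2\,dm(P)$, with a
positive measure $m$ that does not depend on $Z$.

By the ergodic theorem, $m$ can be read off from the horizontal autocorrelation
of the sample $V$. The map (\ref{screw}) translates it. Hence $m$ is a
stationary random measure, and Eq.~(\ref{moments}) gives $\rho=\sqrt\pi\,\bar m$.

In one ergodic component let $W=V(\cdot,\cdot,0)$, with spectral measure
$d\mu=G^2dm$. Almost every component has $\E'|W|^4<\infty$. It will now be shown
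that
\begin{equation}\label{quartic}
\E'|W|^4\ge2\mu(\mathbb R)^2-\sum_P\mu(\{P\})^2 .
\end{equation}
The argument adapts the $L^4$ orthogonality of arcs used by Fefferman \cite{fef}.

For any measure-preserving flow, the spectral projections onto intervals are
bounded on $L^r$, $1<r<\infty$, uniformly in the interval. This is the ergodic
form of M.~Riesz's theorem \cite{cotlar,calderon}. Apply it to the translations
in $Y$. The projections $W_1,\dots,W_N$ of $W$ onto disjoint compact intervals
of $P$ then lie in $L^4$. Put $\mu_i=\E'|W_i|^2$.

The spectrum of $W_i\overline{W_j}$ lies in the set of chord vectors from the
$j$th to the $i$th arc of the parabola. A nonzero chord vector determines $P-P'$
and $P^2-P'^2$, and hence both endpoints. The products $W_i\overline{W_j}$ with
$i\ne j$ are therefore orthogonal to each other and to all $|W_l|^2$. The spectra
of $|W_i|^2$ and $|W_j|^2$ meet only at the origin, where by ergodicity these
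fields have the constant components $\mu_i$ and $\mu_j$. Thus
$\E'|W_i|^2|W_j|^2=\mu_i\mu_j$ for $i\ne j$, and
\[
\E'\Big|\sum_iW_i\Big|^4=2\sum_{i\ne j}\mu_i\mu_j+\sum_i\E'|W_i|^4
\ge2\Big(\sum_i\mu_i\Big)^2-\sum_i\mu_i^2 .
\]

Let the $N$ intervals grow until they exhaust the line except for $N-1$ division
points that are not atoms of $\mu$. The projections converge strongly in $L^2$
and are uniformly bounded in every $L^r$. By interpolation they converge in
$L^4$ on bounded functions, and so on all of $L^4$. Hence $\sum W_i\to W$ in
$L^4$. Refining the division makes $\sum\mu_i^2$ tend to $\sum_P\mu(\{P\})^2$,
which proves (\ref{quartic}).

The right-hand side of (\ref{quartic}) is at least $\mu(\mathbb R)^2$, so $m$ has
locally finite second moments. Averaging over the components and using
Eqs.~(\ref{moments}), (\ref{overlap}), and (\ref{oned}) gives
\begin{equation}\label{final}
B\ge\sqrt{\frac\pi2}\Big[2\int G\,d\alpha-\alpha(\{0\})\Big]
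\ge\pi\bT\bar m^2=\bT\rho^2 .
\end{equation}
Therefore $\liminf F\ge-\rho+\bT\rho^2/2\ge-1/(2\bT)$, which matches
Section~\ref{sec:trial}.

If $F[u]\to-1/(2\bT)$, then $\rho=1/\bT$ and equality holds throughout
(\ref{final}). By Section~\ref{sec:layers}, $m$ consists of atoms
$a/(\sqrt\pi\bT)$ at the points $P_j=P_0+ja$. In each ergodic component $V$ is
then a sum of the modes $e^{iP_jY-iP_j^2X/2}G(Z-P_j)$. The modulus of each
coefficient is translation invariant, hence constant, and its square is
$m(\{P_j\})$. This is Eq.~(\ref{stack}), and (A) is proved.

For (B) only Eq.~(\ref{lll}) is available. It says that $e^{Z^2/2}V$ is an entire
function of $\zeta=(Z+iY)/\sqrt2$. Absorbing a factor $e^{-\zeta^2/2}$, one has
$|V|=e^{-|\zeta|^2/2}|\Psi(\zeta)|$ with $\Psi$ entire. Let $c_L$ be the infimum
of Abrikosov's ratio of $e^{-|\zeta|^2/2}\Psi$ on the square of side $L$ centered
at the origin, over all nonzero $\Psi$ holomorphic there. Di Fratta and Slastikov
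\cite{dfs} prove that $c_L\to\bA$ as $L\to\infty$. Apply the inequality defining
$c_L$ to each sample of $V$ and take expectations. With Jensen's inequality and
Eq.~(\ref{moments}) this gives $B\ge c_L\rho^2$ for every $L$. Hence
$\liminf e\ge-1/(2\bA)$ for any ratio $\Delta/\gamma^2$, which completes the
proof of (B).

\section{Conclusion}
\label{sec:conclusion}

The degeneracy left by the linear theory of twist localization has been resolved
for the ground states of the model (\ref{model}). In a thick cell just above
threshold, the localized modes form a stack that occupies all but a vanishing
fraction of the volume. The layers have equal amplitudes and the distance
$2.447\,w$, and the mean intensity is asymptotically
$(\varepsilon-\varepsilon_c\Lambda_c)/(g\bT)$.

The minimum angle anticipated in Ref.~\cite{ros} is thus $a\kappa w$, and no part
of the arc is preferred. For a $90^\circ$ cell with $\xi_y=\xi_z$ and
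$\lambda=2\pi/q_c$, neighboring wave vectors enclose $1.22\,(\lambda/d)^{1/2}$
radians. This corresponds to about $1.28\,(d/\lambda)^{1/2}$ layers. In smectic
language, the ratio of grain-boundary spacing to dislocation spacing is
$a^2/2\pi=0.953$. This agrees with the value $0.95$ obtained from the
Renn-Lubensky ansatz \cite{rl,bkl}. What has been added is that no other pattern
does better, and that every pattern doing equally well is locally of this form.

The analogy with a superconductor in a uniform field gives the wrong constant
closest to threshold. The triangular lattice owes its advantage to resonances
between collinear wave vectors, and a curved arc has none. Straightening the arc
locally becomes affordable when
\[
\varepsilon-\varepsilon_c\Lambda_c\ \gg\ \varepsilon_c\gamma^2=(\kappa\xi_z)^2 .
\]
The small-angle equation, in which the arc is straight from the start, cannot
detect this crossover.

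The results are asymptotic, and no rate of convergence was obtained. The stack
structure is local and leaves the phases of the layers undetermined. The nature
of the crossover and the dynamics of the approach to the ground state remain
open. Finally, the director was prescribed. In electroconvection the pattern acts
back on the director and on the electric potential \cite{soft}, and these
couplings may change the spacing. The numbers above should therefore apply most
directly to media whose twisted axis is frozen in. Measuring the angular spacing
of the diffraction peaks as a function of $\lambda/d$ would show how far they
carry over to nematic cells.

\end{document}
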